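# Two unitaries for a non-Hausdorff groupoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exel showed that, for a non-Hausdorff, essentially principal, étale groupoid, the algebra of continuous functions on the unit space need not be maximal abelian, need not detect ideals, and may have normalizers which are not supported on bisections. We obtain all of this, together with his theorem that odd permutations are implemented by normalizers, from two explicit unitaries in the group algebra of $A_4$.

## 1. Introduction

The subject of this note is the inclusion $C_0(G^{(0)})\subseteq C^*_r(G)$, where $G$ is an *étale groupoid*. Thus the unit space $G^{(0)}$ is locally compact and Hausdorff, and the range and source maps $r,s$ are local homeomorphisms, but $G$ itself need not be Hausdorff. One calls $G$ *essentially principal* when the interior of $G'=\{\gamma: r(\gamma)=s(\gamma)\}$ is $G^{(0)}$. A *bisection* is a set on which $r$ and $s$ are injective. A *normalizer* is an element $u$ such that $u^*fu$ and $ufu^*$ lie in $C_0(G^{(0)})$ whenever $f$ does.

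A second countable, essentially principal, *Hausdorff* étale groupoid has the following properties (see [7: Section 4] and the appendix).

**(A)** $C_0(G^{(0)})$ is a maximal abelian subalgebra of $C^*_r(G)$.

**(B)** The only ideal of $C^*_r(G)$ meeting $C_0(G^{(0)})$ trivially is $\{0\}$.

**(C)** For each normalizer $u$, the set $\operatorname{supp}'(u)=\{\gamma: u(\gamma)\ne0\}$ is a bisection.

Exel [4] proved that none of them survives without the Hausdorff hypothesis. For (A) and (B) he used an action of the Klein group on a cross, related to an example of Skandalis [8]. For (C) he used the action of the alternating group $A_n$ on a star with $n\ge4$ edges, and showed that even the odd permutations of the edges are implemented by unitary normalizers [4: 3.1]. His proof of this, the only one we know of, computes two commutants, applies the double commutant theorem, and then lifts a unitary through a quotient map.

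We replace these three steps by a formula, and we need only the star. Put
$$a=(12)(34),\qquad b=(14)(23),\qquad c=(123),\qquad\text{and}$$
$$z=\tfrac14(1-c)(1+a)(1+b),\qquad y=\tfrac14(1-c)(1-a)(1+b).$$
We shall see that $1-z$ is a unitary which acts trivially on the edges, and this refutes (A), (B) and (C) together. Likewise $1-yy^*$ is a unitary which exchanges the first two edges, and this gives [4: 3.1] for every $n\ge4$ and every permutation.

The groupoid, its relation (2.1) to the permutation representation, and the reasoning in Lemma 2.3 come from [4], and are proved again below. The ideal we use is a *singular ideal*. Such ideals are studied in general in [3], [5] and [6], and [6] describes them through kernels of quasi-regular representations. Unitaries of group algebras were used in [2] to violate (C) for Hausdorff groupoids which are not essentially principal. The expression $1-yy^*$ is an instance of the familiar symmetry exchanging two orthogonal, equivalent projections. Our contribution is the choice of $y$ and $z$, and the resulting proof.

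## 2. The example

Fix $n\ge4$, and let $X$ be the star made of $n$ copies of $[0,1]$ glued at $0$. Its points are the center $0$ and the pairs $(t,i)$, with $0<t\le1$ and $1\le i\le n$. The group $S_n$ acts by fixing $0$ and by $\sigma(t,i)=(t,\sigma(i))$.

Let $G$ be the groupoid of germs of the action of $A_n$. The germ $[\sigma,x]$ has source $x$ and range $\sigma(x)$. Distinct permutations have distinct germs at $0$. The germ of $\sigma$ at $(t,i)$ records only $j=\sigma(i)$, and is written $(t,i,j)$. The sets $U_\sigma=\{[\sigma,x]:x\in X\}$, for $\sigma\in A_n$, are open bisections homeomorphic to $X$, and they cover $G$. So $G$ is étale and second countable, with unit space $X$.

The non-units in $G'$ are the germs $[\sigma,0]$ with $\sigma\ne1$. Each is the limit of $(t,i,\sigma(i))\notin G'$ as $t\to0$, for any $i$ moved by $\sigma$. Hence $G$ is essentially principal. It is not Hausdorff, since $(t,4,4)$ tends to both $[1,0]$ and $[c,0]$.

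As usual, $C_c(G)$ is spanned by the compactly supported continuous functions on open Hausdorff subsets, extended by zero. It is a dense $*$-subalgebra of $C^*_r(G)$. The characteristic functions $1_\sigma$ of the $U_\sigma$ belong to it, and satisfy $1_\sigma1_\rho=1_{\sigma\rho}$ and $1_\sigma^*=1_{\sigma^{-1}}$. By a partition of unity, the products $f1_\sigma$, with $f\in C(X)$, span $C_c(G)$.

Let $\pi$ be the permutation representation $\pi(\sigma)e_i=e_{\sigma(i)}$ of $S_n$ on $\mathbb C^n$. For $v=\sum_{\sigma\in A_n} v_\sigma1_\sigma$, write $\pi(v)=\sum v_\sigma\pi(\sigma)$. Then
$$v([\sigma,0])=v_\sigma,\qquad v(t,i,j)=\sum_{\sigma(i)=j}v_\sigma=\langle\pi(v)e_i,e_j\rangle. \tag{2.1}$$
The first equality shows that the $1_\sigma$ are linearly independent. We therefore write $\sigma$ for $1_\sigma$, and regard the group algebra $\mathbb C[A_n]$ as a $*$-subalgebra of $C_c(G)$. For $f\in C(X)$, the convolution formula reads
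$$(fv)(\gamma)=f(r(\gamma))\,v(\gamma),\qquad (vf)(\gamma)=v(\gamma)\,f(s(\gamma)). \tag{2.2}$$

**2.3. Lemma.** *Let $u\in\mathbb C[A_n]$ be a unitary with $\pi(u)=\pi(\tau)$, where $\tau\in S_n$. Then $u^*fu=f\circ\tau$ for all $f\in C(X)$, so $u$ is a normalizer. If $u\notin A_n$, then $\operatorname{supp}'(u)$ is not a bisection.*

*Proof.* By (2.1), and because $\tau$ fixes $0$, we have $r(\gamma)=\tau(s(\gamma))$ whenever $u(\gamma)\ne0$. So $fu=u(f\circ\tau)$ by (2.2), which gives the first assertion.

A bisection contains at most one germ at $0$. If $\operatorname{supp}'(u)$ is a bisection, then (2.1) gives $u=\lambda\sigma$, with $\lambda\in\mathbb C$ and $\sigma\in A_n$. Now $\lambda\pi(\sigma)=\pi(\tau)$ forces $\lambda=1$, so $u\in A_n$. ∎

We can now dispose of the three properties.

**2.4. Theorem.** *Each of* (A), (B) *and* (C) *fails for the non-Hausdorff, essentially principal, étale groupoid $G$.*

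*Proof.* The average $p=\frac14(1+a)(1+b)$ of the Klein subgroup of $A_4$ is a projection. It commutes with $c$, since that subgroup is normal in $A_4$. With $z=(1-c)p$, the element
$$w=1-z=(1-p)+cp$$
is therefore unitary. It has eight nonzero coefficients, so it lies neither in $A_n$ nor, by (2.1), in $C(X)$.

The vector $\pi(p)e_i$ is $\frac14(e_1+e_2+e_3+e_4)$ for $i\le4$, and $e_i$ for $i>4$. These vectors are fixed by $\pi(c)$. Hence $\pi(z)=0$ and $\pi(w)=1$. By Lemma 2.3, $w$ commutes with $C(X)$ and is a normalizer whose support is not a bisection. So (A) and (C) fail.

For (B), consider the ideal $J=\{v\in\mathbb C[A_n]:\pi(v)=0\}$ of $\mathbb C[A_n]$, which contains $z\ne0$. By (2.1), every $v\in J$ is supported on the germs at $0$, so $fv=vf=f(0)v$ for $f\in C(X)$. Thus $J$ is an ideal of $C_c(G)$. Being finite dimensional, it is a closed ideal of $C_r^*(G)$. A continuous function on $X$ vanishing off $0$ is zero, so $J\cap C(X)=\{0\}$. ∎

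The ideal in [4: Section 2] is spanned by a single central element. This can be arranged here too. Take $n=4$ and $\omega=e^{2\pi i/3}$. Then $(1+\omega c+\omega^2c^2)p$ is a nonzero element of $J$ on which each of $a$, $b$, $c$ acts by a scalar, the same on both sides. It is therefore central in $C^*_r(G)$ and spans an ideal.

## 3. Odd permutations as normalizers

Changing one sign in $p$ yields the strange normalizers of [4].

**3.1. Theorem.** *For every $n\ge4$ and every $\tau\in S_n$, there is a unitary $u\in\mathbb C[A_n]\subseteq C^*_r(G)$ such that, for all $t>0$ and all $i,j$,*
$$u(t,i,j)=\begin{cases}1,&\text{if } j=\tau(i),\\ 0,&\text{if } j\neq\tau(i),\end{cases}$$
*and $u^*fu=f\circ\tau$ for all $f\in C(X)$. When $\tau$ is odd, the support of the normalizer $u$ is not a bisection.*

*Proof.* The element $q=\frac14(1-a)(1+b)$ is a projection with $aq=-q$ and $qb=q$. Since $bc=ca$, we have
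$$qcq=qbcq=qcaq=-qcq,$$
so $qcq=0$. For $y=(1-c)q$ this gives $y^*y=q(2-c-c^*)q=2q$, whence $(yy^*)^2=2yy^*$. Therefore
$$u_0=1-yy^*$$
is a self-adjoint unitary.

The range of $\pi(q)$ consists of the vectors negated by $\pi(a)$ and fixed by $\pi(b)$. This is the line spanned by the unit vector $\xi=\frac12(e_1-e_2-e_3+e_4)$, and
$$\xi-\pi(c)\xi=e_1-e_2.$$
Consequently
$$\pi(u_0)\eta=\eta-\langle\eta,e_1-e_2\rangle(e_1-e_2)\qquad(\eta\in\mathbb C^n),$$
that is, $\pi(u_0)=\pi((12))$.

If $\tau$ is even, take $u=\tau$. If $\tau$ is odd, write $\tau=\sigma\cdot(12)$ with $\sigma\in A_n$, and take $u=\sigma u_0$. In both cases $u$ is unitary and $\pi(u)=\pi(\tau)$, and in the second case this equality shows that $u\notin A_n$. All the assertions now follow from (2.1) and Lemma 2.3. ∎

Multiplied out, the unitary implementing $(12)$ is
$$u_0=\tfrac12\big[1+(12)(34)\big]+\tfrac14\big[(123)+(132)+(124)+(142)-(134)-(143)-(234)-(243)\big].$$
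Its support thus contains exactly ten germs at the center, whatever the value of $n$.

## 4. Appendix (*the Hausdorff case of* (B))

For completeness we prove the positive result [4: 4.4], which was not used above. No novelty is claimed for this section. The argument is the state extension method of Archbold and Spielberg [1]; see also [5]. We use one standard fact [7: 4.3]: for a second countable Hausdorff étale groupoid $G$, restriction of functions extends to a faithful conditional expectation $E:C^*_r(G)\to C_0(G^{(0)})$.

**4.1. Theorem.** *Let $G$ be a second countable, essentially principal, Hausdorff étale groupoid. If $J$ is a closed ideal of $C^*_r(G)$ with $J\cap C_0(G^{(0)})=\{0\}$, then $J=\{0\}$. Equivalently, a representation of $C^*_r(G)$ is faithful as soon as it is faithful on $C_0(G^{(0)})$.*

*Proof.* Cover $G\setminus G^{(0)}$ by countably many compact sets $K$, each inside an open bisection containing no units. Each $s(K\cap G')$ is compact, and has empty interior because $G$ is essentially principal. By Baire's theorem, the units with trivial isotropy are dense.

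Let $x$ be such a unit. Since $C_0(G^{(0)})$ embeds in $C^*_r(G)/J$, evaluation at $x$ extends to a state $\varphi$ of $C^*_r(G)$ vanishing on $J$. If $h\in C_c(G^{(0)})$ is real and $h(x)=1$, then $\varphi((1-h)^2)=0$ in the unitization. By the Cauchy–Schwarz inequality, $\varphi(hgh)=\varphi(g)$ for all $g$.

Every non-unit has source or range different from $x$. It therefore has an open neighborhood $U$ such that $h$ can be chosen to vanish on $s(U)$ or on $r(U)$. For $g\in C_c(U)$ we get $hgh=0$, so $\varphi(g)=0$. By a partition of unity, $\varphi$ vanishes on $C_c(G\setminus G^{(0)})$. As $G^{(0)}$ is open and closed, $\varphi(g)=E(g)(x)$ on $C_c(G)$, and hence on $C^*_r(G)$.

For $g\in J$, the continuous function $E(g^*g)$ thus vanishes on a dense set. Since $E$ is faithful, $g=0$. ∎
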